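# On the Edge Integrals of Motion of the One-Dimensional Open XYZ Spin Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lax pair of the open XYZ chain is used to construct exact integrals of motion that are exponentially localized at the edge in operator norm. One exists for every boundary field outside an explicit ellipsoid, and a second for every field between the sheets of a confocal hyperboloid. They commute, delocalize exactly on these quadrics, and have nonzero overlaps with the boundary spin, which are found in closed form.

For a spin chain with two ends, the quantum inverse scattering method supplements the $R$-matrix by reflection matrices [1]. For Baxter's eight-vertex $R$-matrix [2] these were found in [3,4], and they allow an arbitrary magnetic field on each end spin of the XYZ chain. The charges obtained by expanding the transfer matrix are sums of local densities over the whole chain. An elementary matrix product form of their generating function was given recently in [5].

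Integrability can also be expressed through a Lax pair. The pair for the periodic XYZ chain is due to Sogo and Wadati [6], and Ju and Xiong [7] computed the boundary matrices that extend it to the open chain. Boundary Lax matrices have since been derived for the whole hierarchy from the reflection algebra [8]. These constructions account for the extensive charges.

Open chains can, however, have integrals of motion localized at one end. Fendley [9] found one, the strong zero mode, for the XYZ chain without a boundary field. It has been extended to circuits and other models [10,11], and to XXZ boundary fields with no component along the easy axis [12]. Prosen [13] found an edge integral of the isotropic chain with a strong boundary bond. The work closest to ours [14] treats the XXZ chain with an impurity or a longitudinal boundary field, where the edge integrals accompany the bound modes known from the Bethe ansatz [15,16]. In this letter we derive edge integrals from the boundary Lax matrix for all nonzero XYZ couplings and for fields of any direction. The localization is proved in operator norm, so it holds in every state, whereas the estimates of [12,13] use the Hilbert–Schmidt norm. We also show that two such integrals can coexist, and we determine exactly where each delocalizes.

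We keep the left end of the chain and send the right end to infinity:

$$
H=\mathcal B+\sum_{n\ge1}h_n,\qquad h_n=\sum_aJ_a\sigma_n^a\sigma_{n+1}^a,\qquad \mathcal B=\sum_aB_a\sigma_1^a. \tag{1}
$$

The parameters are real and $J_xJ_yJ_z\ne0$. By relabelling the axes, rotating the even spins through $\pi$ and changing the sign of $H$, we may assume $J_x\ge J_y\ge J_z>0$. Throughout, $(a,b,c)$ is a permutation of $(x,y,z)$ and $V=\mathbb C^2$. Let $\mathcal A_n$ be the algebra of the first $n$ spins, $\mathcal A$ the norm closure of their union, and $\tau$ the normalized trace. The Hamiltonian generates a group of automorphisms $A\mapsto A(t)$ of $\mathcal A$, with $dA/dt=i[H,A]$ for local $A$ [17].

Define two regions in the space of fields, the second only when $J_x>J_y$:

$$
\mathcal D_1:\quad \sum_a\frac{B_a^2}{(J_a+J_b)(J_a+J_c)}>1, \tag{2}
$$

$$
\mathcal D_2:\quad \frac{B_x^2}{(J_x-J_y)(J_x-J_z)}-\frac{B_y^2}{(J_x-J_y)(J_y+J_z)}-\frac{B_z^2}{(J_x-J_z)(J_y+J_z)}<1. \tag{3}
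$$

We shall prove that for $B\in\mathcal D_j$ there is a traceless Hermitian $\Psi_j\in\mathcal A$, norm-continuous in $B$, with $\Psi_j^2=1$ and the following properties.

**(i)** $\Psi_j(t)=\Psi_j$ for all $t$, and $\operatorname{dist}(\Psi_j,\mathcal A_n)\le Cq_j^n$, where $q_j<1$ is given by (22) below.

**(ii)** On $\mathcal D_1\cap\mathcal D_2$ we have $[\Psi_1,\Psi_2]=0$ and $\tau(\Psi_1\Psi_2)=0$.

**(iii)** Let $\lambda_1$ and $\lambda_2$ be the largest and smallest eigenvalues of the $3\times3$ matrix $BB^{T}-\operatorname{diag}(J_a^2)$. Then

$$
\tau(\Psi_j\sigma_1^a)=\frac{\partial e_j}{\partial B_a},\qquad e_j=\frac1{\lambda_j}\prod_c(\lambda_j+J_c^2)^{1/2}, \tag{4}
$$

with the branch specified below. This vector vanishes nowhere in $\mathcal D_j$.

**(iv)** If $B$ tends to a boundary point of $\mathcal D_j$, then $\liminf\|\Psi_j-A\|\ge1/2$ for every fixed $A\in\mathcal A$. Thus $\Psi_j$ has no norm-continuous extension to any point of the quadric.

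By (i)–(iii) and Mazur's inequality [18],

$$
\lim_{T\to\infty}\frac1T\int_0^T\tau\big(\sigma_1^a(t)\sigma_1^a\big)\,dt\ \ge\sum_{j:\,B\in\mathcal D_j}\Big(\frac{\partial e_j}{\partial B_a}\Big)^2. \tag{5}
$$

The boundary spin therefore fails to relax, even at infinite temperature, everywhere in $\mathcal D_1\cup\mathcal D_2$.

In order to write the Lax pair, introduce

$$
\rho_x(u)=\frac{1+k\,{\rm sn}^2u}{{\rm sn}\,u},\qquad \rho_y(u)=\frac{1-k\,{\rm sn}^2u}{{\rm sn}\,u},\qquad \rho_z(u)=\frac{{\rm cn}\,u\,{\rm dn}\,u}{{\rm sn}\,u}, \tag{6}
$$

with modulus $0\le k\le1$ and quarter periods $\mathsf K,i\mathsf K'$. These odd functions satisfy $\rho_x^2-\rho_y^2=4k$, $\rho_y^2-\rho_z^2=(1-k)^2$ and $\rho_a'=-\rho_b\rho_c$. After rescaling $H$ we can take $J_a=\rho_a(\eta)$ with $0<\eta<\mathsf K$. In the isotropic case we use instead ${\rm sn}\,u=u$, ${\rm cn}\,u={\rm dn}\,u=1$, $k=0$ and $\mathsf K=\mathsf K'=\infty$.

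The shifts $2\mathsf K$ and $i\mathsf K'$ multiply $(\rho_x,\rho_y,\rho_z)$ by the signs $(-,-,+)$ and $(+,-,-)$. Modulo these shifts, the only pole is at $u=0$, with residue one. The function $\lambda(u)=\rho_a(u)^2-J_a^2$ does not depend on $a$, and its only zeros are $u\equiv\pm\eta$. We shall use the addition formula

$$
J_a\rho_c(v)+J_b\rho_c(w)=\rho_b(v)\rho_a(w),\qquad v+w=\eta. \tag{7}
$$

Indeed, as a function of $v$ the difference of the two sides has no poles and is doubly periodic up to signs, one of which is negative. Hence it vanishes. The degenerate cases follow by taking limits.

Let $P$ be the permutation of two spins. Baxter's matrix is $R(u)=Pg(u)$, where

$$
g(u)=\frac1{{\rm sn}\,\eta}
\begin{pmatrix}
{\rm sn}(u+\eta)&0&0&d\\
0&{\rm sn}\,\eta&{\rm sn}\,u&0\\
0&{\rm sn}\,u&{\rm sn}\,\eta&0\\
d&0&0&{\rm sn}(u+\eta)
\end{pmatrix},\qquad d=k\,{\rm sn}\,\eta\,{\rm sn}\,u\,{\rm sn}(u+\eta). \tag{8}
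$$

It is finite and invertible for $|{\rm Re}\,u|\le\eta/2$, $|{\rm Im}\,u|<\mathsf K'$. Let $g_n$ act on sites $n,n+1$. Then $g_n(0)=1$, $2g_n'(0)=h_n+J_z$, and [2]

$$
g_n(v)g_{n+1}(u+v)g_n(u)=g_{n+1}(u)g_n(u+v)g_{n+1}(v). \tag{9}
$$

Comparison of eigenvalues shows that $g$ is proportional to $\exp(\frac12\sum_a\theta_a\sigma^a\otimes\sigma^a)$, with

$$
\tanh\frac{\theta_x+\theta_y}2=\frac{{\rm sn}\,u}{{\rm sn}\,\eta},\qquad
\tanh\frac{\theta_x-\theta_y}2=k\,{\rm sn}\,\eta\,{\rm sn}\,u,\qquad
e^{2\theta_z}=\frac{{\rm sn}(\eta+u)}{{\rm sn}(\eta-u)}.
$$

Equivalently, $\cosh\theta_a=\rho_a/\sqrt\lambda$ and $\sinh\theta_a=J_a/\sqrt\lambda$. Expanding the exponential gives

$$
g_n\sigma_n^ag_n^{-1}=t_a\sigma_n^a+\sum_{a'}\Lambda_n^{aa'}\sigma_{n+1}^{a'}, \tag{10}
$$

$$
t_a=\frac{\rho_b\rho_c}\lambda,\qquad \Lambda_n^{aa}=-\frac{J_bJ_c}\lambda,\qquad \Lambda_n^{ac}=\frac{i\epsilon_{abc}\rho_bJ_c}\lambda\,\sigma_n^b. \tag{11}
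$$

The product $g(u)g(-u)$ is a scalar. Since $\theta_a'=J_at_a$, the traceless part of $2g_n^{-1}g_n'$ is $m_n(u)=\sum_aJ_at_a\sigma_n^a\sigma_{n+1}^a$. Differentiating (9) at $v=0$, we obtain

$$
(h_n+m_{n+1})g_{n+1}g_n=g_{n+1}g_n(m_n+h_{n+1}). \tag{12}
$$

Put $L_n=R_{0n}(u)$, where $0$ labels the auxiliary space. Equation (12) says that the two expressions

$$
M_{n+1}=i\big([h_n,L_n]-2L_n'\big)L_n^{-1}=-iL_{n+1}^{-1}\big([h_n,L_{n+1}]+2L_{n+1}'\big)
$$

agree. With $Q_1=-iL_1^{-1}([\mathcal B,L_1]+2L_1')$, the equations of motion take the Lax form

$$
\frac{dL_n}{dt}=M_{n+1}L_n-L_nM_n\quad(n\ge2),\qquad \frac{dL_1}{dt}=M_2L_1-L_1Q_1. \tag{13}
$$

This is the Lax representation of [7] at the left end, in our normalization. If we rename the spaces $0,1$ as $1,2$, then up to a scalar $iQ_1+\mathcal B$ becomes

$$
Q(u)=g_1^{-1}\mathcal Bg_1+m_1. \tag{14}
$$

Write the monodromy as the staircase product $W_n(u)=g_n(u)\cdots g_1(u)$, as in [5], and set $H_n(u)=\mathcal B+h_1+\dots+h_{n-1}+m_n(u)$. Induction on $n$ using (12) gives

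$$
H_n(u)W_n(u)=W_n(u)\big(Q(u)+h_2+\dots+h_n\big). \tag{15}
$$

Equations (13)–(15) hold for any boundary term. The edge integrals will come from points at which $Q$ is triangular in its first space. To find them, write

$$
B_a=\kappa_a\rho_a(u),\qquad K(u)=1+\sum_a\kappa_a\sigma^a,\qquad e(u)=\frac{\rho_x\rho_y\rho_z}\lambda. \tag{16}
$$

Up to normalization, $K(u)$ is the reflection matrix of [3,4]. Insert (10), with $u$ replaced by $-u$, into (14), and use $K\sigma^c=\sigma^c+\kappa_c-i\sum_{a,b}\epsilon_{abc}\kappa_a\sigma^b$. The result is

$$
Q=K_1(e+m_1)-e-\sum_c\kappa_c\Big(J_ct_c+\frac{\rho_cJ_aJ_b}\lambda\Big)\sigma_2^c. \tag{17}
$$

Suppose that at $u=\alpha$ we have

$$
B_a=\kappa_a\rho_a(\alpha),\qquad \sum_a\kappa_a^2=1. \tag{18}
$$

Then $p=K/2$ is an idempotent of rank one. By (17), the subspace $\operatorname{ran}p\otimes V$ is invariant under $Q(\alpha)$, and the trace of $Q(\alpha)$ on it is $2e(\alpha)$.

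We use two families of solutions of (18), both in the strip $|{\rm Re}\,\alpha|<\eta/2$. For the first, $0<\alpha<\eta/2$ and $\kappa$ is a real unit vector. The $\rho_a$ decrease from infinity on this interval, and (7) gives $\rho_a(\eta/2)^2=(J_a+J_b)(J_a+J_c)$. Hence $(\alpha,\kappa)$ are smooth coordinates on $\mathcal D_1$.

For the second, $J_x>J_y$ and $\alpha=s+i\mathsf K'/2$ with $|s|<\eta/2$. Here $\rho_y,\rho_z$ are imaginary and nonzero, while $\rho_x$ is real, odd in $s$ and monotonic. Taking $v=(\eta+i\mathsf K')/2$ in (7) gives $(J_x-J_b)\rho_c=\rho_b\rho_x$ for both orders of $b,c\in\{y,z\}$. Thus $\rho_x^2=(J_x-J_y)(J_x-J_z)$ at the endpoints. We choose $\kappa_y=B_y/\rho_y$, $\kappa_z=B_z/\rho_z$ and $\kappa_x>0$, so that

$$
B_x=\rho_x\Big(1+\frac{B_y^2}{J_x^2-J_y^2-\rho_x^2}+\frac{B_z^2}{J_x^2-J_z^2-\rho_x^2}\Big)^{1/2}. \tag{19}
$$

The right side has a positive derivative in $\rho_x$, and its endpoint values give (3). Hence $(s,B_y,B_z)$ are smooth coordinates on $\mathcal D_2$, including the plane $B_x=0$.

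Denote the two solutions by $\alpha_1,\alpha_2$. By (18), $\lambda(\alpha_j)$ is an eigenvalue of $BB^T-\operatorname{diag}(J_a^2)$, with eigenvector $B_a/\rho_a^2$ or its normalized limit. Interlacing of eigenvalues identifies it with $\lambda_j$. The branch in (4) is $e_j=e(\alpha_j)$.

We now turn to the main estimate. The $3\times3$ operator-valued matrix $\Lambda_n$ is a form of the spin-1 Lax operator. In the isotropic chain, the same operator and the same strip govern the Hilbert–Schmidt locality of the bulk charges of [19]. We need a bound in operator norm. With $J=\operatorname{diag}(J_a)$, we claim that

$$
\Lambda_nJ^{-1}\Lambda_n^\dagger=J^{-1}\qquad\text{on }\ {\rm Re}\,u=-\eta/2. \tag{20}
$$

Put $x_a=\rho_a(-u)$ and $y_a=\bar x_a=\rho_a(-\bar u)$. These arguments add up to $\eta$, so (7) applies. By (11), the $(a,b)$ entry of the left side of (20) is

$$
i\epsilon_{abc}J_c|\lambda|^{-2}(x_by_a-J_ax_c-J_by_c)\,\sigma_n^c=0.
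$$

The $(a,a)$ entry, multiplied by $J_a|\lambda|^2$, is $J_b^2J_c^2+J_aJ_cx_by_b+J_aJ_bx_cy_c$. Three applications of (7) give

$$
(x_by_c)^2=x_by_c(J_cx_a+J_by_a)=J_cx_b(J_cx_b+J_ay_b)+J_by_c(J_ax_c+J_by_c).
$$

The preceding expression therefore equals $(x_b^2-J_b^2)(y_c^2-J_c^2)=|\lambda|^2$, which proves (20).

Let $\Lambda_{(n)}=\Lambda_1\cdots\Lambda_n$, with $\Lambda_{(0)}=1$. By (20), $J^{1/2}\Lambda_{(n)}J^{-1/2}$ is unitary on ${\rm Re}\,u=-\eta/2$. Each entry of $\Lambda_{(n)}$ thus has norm at most $(J_x/J_z)^{1/2}$ there. By (11), each entry at $-\bar u$ is the adjoint of the same entry at $u$, because operators on different sites commute. The bound therefore also holds on ${\rm Re}\,u=\eta/2$.

The entries are holomorphic and bounded in the closed strip. This follows from periodicity if $\mathsf K'<\infty$; otherwise the $\rho_a$ have finite limits and $\lambda\to-J_x^2$ as ${\rm Im}\,u\to\pm\infty$. The entries also vanish to order at least $n$ at every point $il\mathsf K'$, since $\lambda$ has a double pole there. The map $u\mapsto\tan(\pi u/2\eta)$ takes the strip onto the unit disc. The Phragmén–Lindelöf principle and the Schwarz lemma, applied to matrix elements, now give

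$$
\|\Lambda_{(n)}^{aa'}(u)\|\le(J_x/J_z)^{1/2}q(u)^n, \tag{21}
$$

$$
q(u)=\prod_{l\in\mathbb Z}\Big|\tan\frac{\pi(u-il\mathsf K')}{2\eta}\Big|<1,\qquad |{\rm Re}\,u|<\eta/2. \tag{22}
$$

Only $l=0$ is kept when $\mathsf K'=\infty$. The constant in (i) is $q_j=q(\alpha_j)$.

Iterating (10), we find

$$
W_n\sigma_1^aW_n^{-1}=\sum_{l=1}^n\sum_{a'}\Lambda_{(l-1)}^{aa'}t_{a'}\sigma_l^{a'}+\sum_{a'}\Lambda_{(n)}^{aa'}\sigma_{n+1}^{a'}. \tag{23}
$$

By (21), this converges in norm to an operator $\Gamma^a(u)\in\mathcal A$ with error $O(q^n)$, locally uniformly in the strip. In particular, the idempotents $E_n=W_n(\alpha)p_1W_n(\alpha)^{-1}$ converge to $E=\frac12(1+\sum_a\kappa_a\Gamma^a(\alpha))$.

In general $W_n$ is not unitary, and we do not claim that $E$ is conserved. Instead, let $\Pi_n\in\mathcal A_{n+1}$ be the *orthogonal* projection onto the range of $E_n$. For any two idempotents $E,E'$ with range projections $\Pi,\Pi'$, we have $(1-\Pi')\Pi=(1-\Pi')(E-E')\Pi$. The norm of $\Pi-\Pi'$ is the larger of the norms of $(1-\Pi')\Pi$ and $(1-\Pi)\Pi'$. Hence we have the standard inequality [20]

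$$
\|\Pi-\Pi'\|\le\|E-E'\|. \tag{24}
$$

It follows that $\Pi_n$ converges with error $O(q^n)$ to a projection $\Pi\in\mathcal A$. This projection has trace $1/2$, satisfies $\Pi E=E$, and is norm-continuous in $B$. We define $\Psi_j=2\Pi-1$ for $\alpha=\alpha_j$.

By (15) and the triangularity of $Q(\alpha)$, we have $(1-\Pi_n)H_n(\alpha)\Pi_n=0$. Since $\Pi_{n-2}$ commutes with $m_n$, $h_n$ and $h_{n+1}$,

$$
(1-\Pi_n)[H,\Pi_n]\Pi_n=(1-\Pi_n)\,[h_n+h_{n+1}-m_n,\ \Pi_n-\Pi_{n-2}]\,\Pi_n=O(q^n).
$$

The commutator $[H,\Pi_n]$ is anti-Hermitian and has no diagonal blocks with respect to $\Pi_n$. Therefore

$$
\|[H,\Pi_n]\|=O(q^n),\qquad \|[H_n(\alpha),\Pi_n]\|=O(q^n). \tag{25}
$$

Letting $n\to\infty$ in $\|\Pi_n(t)-\Pi_n\|\le|t|\,\|[H,\Pi_n]\|$ proves (i). The same bound applies to the $N$-site chain of [7]: for any field at the other end, $\Pi_{N-2}$ commutes with the Hamiltonian up to $O(q^N)$.

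We shall also need a symmetry of the construction. Since $g(u)^\dagger=g(\bar u)$, the matrix $W_n(-\bar\alpha)$ is proportional to $(W_n(\alpha)^\dagger)^{-1}$. Consequently

$$
(\alpha,\kappa)\mapsto(-\bar\alpha,-\bar\kappa)\quad\text{sends}\quad E_n\mapsto1-E_n^\dagger,\qquad \Pi_n\mapsto1-\Pi_n. \tag{26}
$$

To prove (ii), we may assume $B_x\ne0$ by continuity. We use the reflection equation [3,4]

$$
g_1(u-v)K_1(u)g_1(u+v)K_1(v)=K_1(v)g_1(u+v)K_1(u)g_1(u-v) \tag{27}
$$

at $u=\pm\alpha_1$ and $v=\alpha_2$. On the lines ${\rm Im}\,w=\pm\mathsf K'/2$ one has $|{\rm sn}\,w|=k^{-1/2}$. By (8), $g(w)$ is invertible there, and its four coefficients in the basis $1,\sigma^a\otimes\sigma^a$ are nonzero. Since $1,\sigma^x,\sigma^y,\sigma^z$ span all matrices, it follows that $K_1(u)g_1(u+v)K_1(v)\neq0$.

Choose a nonzero vector $\chi$ in the range of this operator. Then $\chi\in\operatorname{ran}K(u)\otimes V$, and (27) gives $g_1(u-v)\chi\in\operatorname{ran}K(v)\otimes V$. Set

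$$
S(u,v)=W_n(u)\,g_{n+1}(v)\cdots g_2(v)=[g_n(u)g_{n+1}(v)]\cdots[g_1(u)g_2(v)].
$$

Repeated use of (9) yields $g_{n+1}(u-v)S(u,v)=S(v,u)g_1(u-v)$. Thus the subspace $\mathcal S_\pm=S(u,v)(\chi\otimes V^{\otimes n})$ of $V^{\otimes(n+2)}$ satisfies

$$
\mathcal S_\pm\subset\operatorname{ran}\Pi_n(\pm\alpha_1),\qquad g_{n+1}(u-v)\,\mathcal S_\pm\subset\operatorname{ran}\Pi_n(\alpha_2). \tag{28}
$$

Its orthogonal projection $F_\pm$ has normalized trace $1/4$. By (26), $F_+\le\Pi_n(\alpha_1)$ and $F_-\le1-\Pi_n(\alpha_1)$. The invertible matrix $g_{n+1}(u-v)$ commutes with $\Pi_{n-1}(\alpha_2)$, so the second inclusion implies $\|(1-\Pi_n(\alpha_2))F_\pm\|\to0$. The projections $F_++F_-$ and $\Pi_n(\alpha_2)$ have equal rank, so their difference tends to zero in norm. The former commutes with $\Pi_n(\alpha_1)$, and their product has trace $1/4$. This proves (ii).

For (iii), take the trace of (15) on the invariant subspace. As $h_2,\dots,h_n$ are traceless, we get the exact identity $\tau(\Pi_nH_n(\alpha))=e(\alpha)/2$. Differentiating it with $\partial=\partial/\partial B_a$ gives

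$$
\tfrac12\partial e=\tau(\Pi_n\sigma_1^a)+\tau(\Pi_n\partial m_n)+\tau\big((\partial\Pi_n)H_n(\alpha)\big). \tag{29}
$$

The second term tends to zero because $\tau(\Pi_{n-2}\partial m_n)=0$. By (24) and Cauchy's estimate, $\|\partial\Pi_n\|$ is bounded uniformly in $n$. Since $\partial\Pi_n=[[\partial\Pi_n,\Pi_n],\Pi_n]$, the last term equals $\tau([\partial\Pi_n,\Pi_n][\Pi_n,H_n(\alpha)])$, which tends to zero by (25). This proves (4).

It remains to check that $e'(\alpha)\ne0$, since $\alpha$ is a coordinate on $\mathcal D_j$. We have

$$
e'(\alpha)=-e^2f(\lambda),\qquad f(\lambda)=\sum_a\frac\lambda{\lambda+J_a^2}-2, \tag{30}
$$

and $f$ increases between its poles. On $\mathcal D_1$, $\lambda$ exceeds $J_xJ_y+J_yJ_z+J_zJ_x$, where

$$
f=\frac{2J_xJ_yJ_z}{(J_x+J_y)(J_y+J_z)(J_z+J_x)}>0.
$$

On $\mathcal D_2$, $\lambda$ lies between $-J_x^2$ and $J_yJ_z-J_xJ_y-J_xJ_z$, with no pole in between. At the upper endpoint, $f$ is the same expression with $J_x\to-J_x$, which is negative. Finally, at $\lambda=-J_x^2$ we have $e'=-(\rho_y\rho_z)^2/\lambda\ne0$. This completes the proof of (iii).

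For (iv), let $(\alpha,\kappa)$ tend to a boundary value $(\alpha_*,\kappa_*)$. By (26) we may assume ${\rm Re}\,\alpha_*=-\eta/2$. Equation (23) gives

$$
\Gamma^a=Y_n^a+\sum_{a'}\Lambda_{(n)}^{aa'}\,\Gamma^{a'}_{[n]}, \tag{31}
$$

where $Y_n^a\in\mathcal A_n$ stays bounded for fixed $n$, and $\Gamma_{[n]}$ is $\Gamma$ translated by $n$ sites. The $\Gamma^a$ are traceless. They are also mutually orthogonal for $\tau$, because they transform like $\sigma^a$ under global rotations through $\pi$ about the axes. With $N_a=\tau(\Gamma^a\Gamma^{a\dagger})$, the case $n=1$ gives

$$
N_a=|t_a|^2+\sum_{a'}G_{aa'}N_{a'},\qquad G_{aa'}=\|\Lambda_1^{aa'}\|^2. \tag{32}
$$

At $\alpha_*$, all $t_a$ are nonzero and $G$ has positive entries. By (20), it fixes the positive vector $(1/J_a)$, so its Perron eigenvalue is one. Pairing (32) with its left Perron vector shows that $N$ cannot stay bounded along any sequence $\alpha\to\alpha_*$. Dividing (32) by $|N|$ then shows that the direction of $N$ tends to that of $(1/J_a)$.

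Consider the state $\omega(A)=\tau(AEE^\dagger)/\tau(EE^\dagger)$, for which $\omega(\Pi)=1$. For $A\in\mathcal A_n$, equation (31) gives

$$
\tau(AEE^\dagger)=\tfrac14\sum_{a'}N_{a'}\,\tau(AZ_{a'}Z_{a'}^\dagger)+O(1),\qquad Z_{a'}=\sum_a\kappa_a\Lambda_{(n)}^{aa'}.
$$

By (20), $\sum_{a'}Z_{a'}Z_{a'}^\dagger/J_{a'}$ tends to the nonzero scalar $\sum_a|\kappa_{*a}|^2/J_a$. Hence $\omega(A)\to\tau(A)$ for all local $A$, and therefore for all $A\in\mathcal A$. But $|\omega(\Psi_j)|=1$ and $\tau(\Psi_j)=0$, so

$$
1\le2\|\Psi_j-A\|+|\omega(A)-\tau(A)|.
$$

This proves (iv).

Several known results appear as special cases. At $B=0$ we have $\alpha_2=i\mathsf K'/2$ and $\Psi_2=\Gamma^x$. The series (23) then becomes Fendley's strong zero mode [9], with overlap $[(1-J_y^2/J_x^2)(1-J_z^2/J_x^2)]^{1/2}$. For $J_y=J_z=1$, $J_x=\Delta>1$ and a field along $x$, the regions reduce to $|B|>\Delta+1$ and $|B|<\Delta-1$, whose endpoints are the critical fields of the Bethe ansatz [16]. They are disjoint on this axis, but they overlap for sufficiently strong transverse fields. For the isotropic chain, $\mathcal D_1$ is $|B|>2J$, in agreement with the threshold of [15]. There $q_1=\tan(\pi J/2|B|)$, and the overlap with the boundary spin along the field is $B^2(B^2-3J^2)/(B^2-J^2)^2$.

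We close with two remarks. First, the proof of (i) did not use the reflection equation. It applies to any Hermitian $\mathcal B$ acting on site 1 and an additional finite-dimensional space. One only needs an idempotent $p$ on these spaces such that $\operatorname{ran}p\otimes V$ is invariant under $Q(\alpha)$ at a single point $\alpha$ of the strip.

For example, add a spin with Pauli matrices $S^a$, and take the integrable boundary bond (cf. [5])

$$
\mathcal B=\sum_aI_aS^a\sigma_1^a,\qquad I_a=J_at_a(\alpha+\eta),
$$

where $\alpha$ is real, $0<|\alpha|<\eta/2$ and $\lambda(\alpha+\eta)\ne0$. Let $p$ project onto the singlet. On the singlet, the coefficient of $\sigma_2^c$ in $Q(\alpha)$ acts as

$$
\lambda^{-1}\big[I_cJ_aJ_b+J_c(I_a\rho_b+I_b\rho_a)+J_c\rho_a\rho_b\big]\sigma_1^c.
$$

With $r_a=\rho_a(\alpha+\eta)$, the bracket is proportional to $(J_ar_b+r_c\rho_a)(J_br_a+r_c\rho_b)-J_c^2\rho_a\rho_b$. It vanishes by (7) with $v=\alpha+\eta$ and $w=-\alpha$. The remaining terms of $Q$ preserve the singlet. We obtain a conserved projection of trace $1/4$, exponentially localized in operator norm. In the isotropic case the range of couplings is $I/J>4/3$ or $I/J<-4/5$; the threshold $4/3$ and the ratio $1:3$ of multiplicities are those found in [13]. This extends the existence of the bond-defect modes of [13,14] to the fully anisotropic chain.

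Second, statement (iv) fixes the exact domains of the two families constructed here. It does not exclude other conserved operators, in particular ones localized only in Hilbert–Schmidt norm, and we do not claim equality in (5). Whether the $\Psi_j$ generate all conserved elements of $\mathcal A$ is left open.
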